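\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\meff}{\mu_{\mathrm{eff}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ent}{\mathrm{Ent}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}
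\title{Hessian spectrum at the global minimum of locally isotropic Gaussian random fields and the elastic manifold at every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large dimensional limits of the spectral measure and of the smallest eigenvalue of the Hessian at the global minimum of $X_N(u)+\frac\mu2\|u\|^2$, where $X_N$ is a locally isotropic Gaussian field with $C^2$ paths and $\mu>0$ is arbitrary. We do the same for the elastic manifold, on a fixed or growing lattice. This proves the predictions of Fyodorov and Le Doussal in the glassy phase, including marginal stability under full replica symmetry breaking, and the one-step formula with its quartic gap law. Earlier proofs covered only the replica symmetric regime. The main observation is that the law of the Hessian at the global minimum has a log-concave density with respect to its law at a fixed point.
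\end{abstract}

\section{Introduction}
Random fields with isotropic increments go back to Kolmogorov's work on turbulence \cite{Ko41}. In the physics of disordered systems they describe the potential felt by a particle or by a pinned interface \cite{MP91,En93}. One would like to know whether the ground state of such a system is stiff or has soft directions, and this is decided by the spectrum of the Hessian at the global minimum. The replica method predicts this spectrum in high dimension. The prediction has been proved when the confinement is strong enough to make the landscape simple. Here we prove it for every strength of confinement.

The first model is a single particle with Hamiltonian
\begin{equation}\label{eq:particle}
H_N(u)=X_N(u)+\frac\mu2\|u\|^2,\qquad u\in\R^N,\quad \mu>0,
\end{equation}
where $X_N$ is a centered Gaussian field with $\E(X_N(u)-X_N(u'))^2=ND(\|u-u'\|^2/N)$. The structure functions that are admissible for all $N$ are \cite[Section 25.3]{Ya87}
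\[
D(r)=Ar+2\int_{(0,\infty)}(1-e^{-ar/2})\,\nu(\mathrm da),\qquad A\ge0,\quad \int (a\wedge1)\,\nu(\mathrm da)<\infty .
\]
Bounded $D$ corresponds to isotropic, or short-range (SRC), fields with correlator $B=B(0)-D/2$. Unbounded $D$ gives long-range (LRC) fields. We treat both together and normalize $X_N(0)=0$; for SRC fields this changes the Hamiltonian by a negligible constant. Put
\[
b(q)=-\tfrac12D(2q),\qquad b''(q)=\int a^2e^{-aq}\nu(\mathrm da),\qquad J^2=b''(0)=-2D''(0).
\]

The second model is the elastic manifold. Let $\Omega=(\mathbb Z/L\mathbb Z)^d$ and $n=L^d$, let $\Delta$ be the periodic lattice Laplacian, and let $(X_N^x)_{x\in\Omega}$ be independent copies of $X_N$. For $t>0$ and $\bu\in(\R^N)^\Omega$ set
\begin{equation}\label{eq:manifold}
\cH(\bu)=\frac12\langle\bu,K\bu\rangle+V(\bu),\qquad K=\mu I-t\Delta,\qquad V(\bu)=\sum_{x\in\Omega}X_N^x(\bu(x)).
\end{equation}
An $n\times n$ matrix such as $K$ acts on $(\R^N)^\Omega$ as $K\otimes I_N$. The factor $\frac12$ is as in \cite{BK1,BK2}, and gives the Hessian studied in \cite{FLD20,XZ}. For $L=1$ we have $\Delta=0$ and recover \eqref{eq:particle}.

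Fyodorov and Le Doussal \cite{FLD18,FLD20} predicted that the limiting spectrum at the global minimum is the one at a fixed point, with $\mu$ replaced by an effective mass $\meff$. Above the Larkin mass $\mu_c$ the system is replica symmetric. Below $\mu_c$, full replica symmetry breaking should make the spectrum touch zero, while one-step breaking should leave a gap that closes like $(\mu_c-\mu)^4$. For the particle, their one-step prediction is a semicircle of radius $2J$ with center
\begin{equation}\label{eq:FLDc}
\mu+\frac{J^2}{\mu}+v\big(b'(Q)-b'(0)-QJ^2\big),
\end{equation}
where $v$ and $Q$ solve
\begin{equation}\label{eq:FLDeq}
\frac{\mu^2Q}{1-\mu vQ}=b'(Q)-b'(0),\qquad \frac1v\log(1-\mu vQ)=-\mu Q+v\big[b(Q)-b(0)-Qb'(Q)\big].
\end{equation}

We assume only that there is a continuous, random Hessian to study.

\medskip\noindent\textbf{Assumption I.} $\nu\ne0$, and $X_N$ has $C^2$ sample paths for every $N$.\medskip

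This implies $0<J<\infty$. For $\nu\neq0$ it holds whenever $D'''(0)$ is finite. We write $\hat\mu_M$ for the empirical spectral measure of a matrix $M$, and $\sigma_{c,r}$ for the semicircle law with center $c$ and radius $r$. Convergence of measures is weak convergence.

\begin{theorem}[Single particle]\label{th:particle}
Suppose Assumption I holds and let $\mu>0$. Let $\chi_*$ be the unique minimizer of $\int_0^\infty(b''\chi+1/\chi-\mu)\dd q$ over continuous concave nondecreasing $\chi:[0,\infty)\to[0,1/\mu]$, and put $c=1/\chi_*(0)+J^2\chi_*(0)$. Then $H_N$ almost surely has a unique global minimizer $u^*$, and in probability
\[
\hat\mu_{\nabla^2H_N(u^*)}\to\sigma_{c,2J},\qquad \lambda_{\min}(\nabla^2H_N(u^*))\to c-2J .
\]
If $\mu\ge J$, then $c=\mu+J^2/\mu$. If $\mu<J$ and $(b'')^{-1/2}$ is concave, then $c=2J$. If $\mu<J$ and $(b'')^{-1/2}$ is strictly convex, then \eqref{eq:FLDeq} has exactly one solution with $v,Q>0$ and $\mu vQ<1$, the center $c$ equals \eqref{eq:FLDc}, and $c>2J$.
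\end{theorem}

For the manifold we fix $d$ and $t$, and let $L=L_N$ be either constant or tend to infinity. Let $\varrho$ be the limit of $\hat\mu_{-t\Delta}$. It is supported in $[0,4dt]$ and $\min\supp\varrho=0$. For $m>0$ define
\[
g(m)=\int\frac{\varrho(\mathrm d\lambda)}{\lambda+m},\qquad \Theta(m)=m+J^2g(m),\qquad \mu_c=\inf\{m>0:J^2|g'(m)|\le1\}.
\]
Thus $\Theta(\mu_c)=\inf\Theta$, where $\Theta(0)$ means $\Theta(0+)$. Let $k$ be the inverse function of $g$, with $k(0)=\infty$. It is decreasing and strictly convex, and $1/\eta-4dt\le k(\eta)\le1/\eta$. Let $\mathcal X$ be the set of continuous concave nondecreasing $\chi:[0,\infty)\to[0,g(\mu)]$, and define
\begin{equation}\label{eq:P}
\cP(\chi)=\frac A2g(\mu)+\frac12\int_0^\infty\big[b''(q)\chi(q)+k(\chi(q))-\mu\big]\dd q .
\end{equation}
By Lemma \ref{le:var}, $\cP$ has a unique minimizer $\chi_*$ in $\mathcal X$, and the following quantities are finite:
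\[
q_*=\min\{q:\chi_*(q)=g(\mu)\},\qquad m_*=k(\chi_*(0))\ge\max(\mu,\mu_c).
\]
We put
\[
\meff=\Theta(m_*),\qquad \lambda_-=\Theta(m_*)-\Theta(\mu_c).
\]

\begin{theorem}[Elastic manifold]\label{th:main}
Suppose Assumption I holds and let $\mu>0$. Then $\cH$ almost surely has a unique global minimizer $\bu^*$, and the following hold as $N\to\infty$.
\begin{enumerate}
\item[(a)] $\hat\mu_{\nabla^2\cH(\bu^*)}\to\varrho\boxplus\sigma_{\meff,2J}$ in probability. If $S$ is the Stieltjes transform of the limit, then for $\Im z>0$, uniformly in $x,y\in\Omega$,
\[
\frac1N\E\tr\big[(\nabla^2\cH(\bu^*)-z)^{-1}\big]_{xy}-\big[(\meff-t\Delta-z-J^2S(z))^{-1}\big]_{xy}\to0 .
\]
\item[(b)] The lower edge of the limit is $\lambda_-$. If $\log L_N=o(N)$, in particular if $L$ is fixed, then $\lambda_{\min}(\nabla^2\cH(\bu^*))\to\lambda_-$ in probability.
\item[(c)] $\cH(\bu^*)/(Nn)\to-\cP(\chi_*)$ and $\|\bu^*\|^2/(Nn)\to q_*+b'(q_*)g'(\mu)$ in probability.
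\end{enumerate}
\end{theorem}

The next result solves the variational problem in the regimes considered by Fyodorov and Le Doussal. For $\mu<\mu_c$, define $q_\mu>0$ by $b''(q_\mu)|g'(\mu)|=1$, and define $\bar\chi$ on $[0,q_\mu]$ by $b''(q)+k'(\bar\chi(q))=0$. Then $\bar\chi$ increases from $g(\mu_c)$ to $g(\mu)$, and it depends on $\mu$ only through its domain. For the particle, $\bar\chi=(b'')^{-1/2}$.

\begin{theorem}[Phases]\label{th:phases}
Suppose Assumption I holds.
\begin{enumerate}
\item[(i)] If $\mu\ge\mu_c$, then $\chi_*\equiv g(\mu)$ and $m_*=\mu$.
\item[(ii)] If $\mu<\mu_c$ and $\bar\chi$ is concave on $[0,q_\mu]$, then $\chi_*(q)=\bar\chi(q\wedge q_\mu)$ and $\lambda_-=0$.
\item[(iii)] If $\mu<\mu_c$ and $\bar\chi$ is strictly convex on $[0,q_\mu]$, then $\lambda_->0$ and $\chi_*(q)=g(\mu)-v(Q-q)_+$. Here $(v,Q)$ is the only solution with $v,Q>0$ and $vQ<g(\mu)$ of
\begin{equation}\label{eq:1rsb}
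\int_0^Qq^j\big[b''(q)+k'\big(g(\mu)-v(Q-q)\big)\big]\dd q=0,\qquad j=0,1 .
\end{equation}
\item[(iv)] If $\mu_c>0$, $b^{(4)}(0)<\infty$ and $\bar\chi''(0)>0$, then as $\mu\uparrow\mu_c$,
\[
\lambda_-\sim\frac{k''(g(\mu_c))\,\bar\chi''(0)^2}{288\,J^8\,\bar\chi'(0)^4}\,(\mu_c-\mu)^4 .
\]
\end{enumerate}
\end{theorem}

For the particle with $b''(q)\propto(1+q)^{-1-\alpha}$, the glassy phase is therefore gapless for $0<\alpha\le1$ and gapped for $\alpha>1$. What matters is the shape of $\bar\chi$, and not whether $D$ is bounded. For instance, the SRC field with $\nu=\frac9{10}\delta_1+\frac1{1000}\delta_{10}$ has $\bar\chi''(0)<0$, so it is gapless just below $\mu_c$.

We now describe earlier work. The closest is that of Xu and Zeng \cite{XZ}. For $\mu>\mu_c$ and $|D^{(4)}(0)|<\infty$, they proved Theorem \ref{th:particle}, found the energy and the norm of $u^*$, and found the limiting spectral measure for the SRC manifold on a fixed lattice. They left open the regime $\mu\le\mu_c$, and the smallest eigenvalue for the manifold at any mass. Their proofs use the first moment of the number of critical points \cite{Fy04,AZ,BBM}, which is exponentially large below $\mu_c$. For spherical spin glasses, the Hessian at the ground state was studied in the trivial regime in \cite{BCNS} and for pure-like mixtures in \cite{XY}. Sellke \cite{Se24} showed that marginal stability in spherical models is equivalent to full replica symmetry breaking near overlap one, and he excluded outliers for even models. The restriction of $X_N$ to a sphere is not an even model. The free energy of the particle was studied by Klimovsky \cite{Kl12}, and that of the SRC manifold was computed by Ben Arous and Kivimae \cite{BK1,BK2}. The functional \eqref{eq:P} is a zero temperature limit of theirs. It is the Euclidean analogue of the functionals of Chen--Sen \cite{CS17} and Jagannath--Tobasco \cite{JT17}, whose optimality conditions are the model for Lemma \ref{le:var}.

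\subsection*{Proof ideas, contributions and limitations}
We start from an exact formula of Kac--Rice type for the field seen from $\bu^*$. Its law is the original Gaussian law, weighted by a determinant and by the indicator that the origin minimizes a tilted Hamiltonian. The change of variables behind it is the Lagrangian map familiar from the Burgers equation. The indicator contains all the difficulty of the glassy phase, and we never estimate it. We use only that it is the indicator of a \emph{convex} set of fields, and that the determinant is log-concave on that set.

By Harg\'e's inequality \cite{Ha04}, the centered Hessian at $\bu^*$ is then dominated in the convex order by the Hessian at a fixed point. This excludes outliers at every mass, with no large deviation estimate and no information on the overlap structure. A transportation inequality identifies the bulk. This use of log-concavity is the main new idea of the paper.

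One number remains to be found, the mean Laplacian of $V$ at $\bu^*$. We express it as a derivative of the ground state energy with respect to $\nu$. Differentiating a Parisi formula in this way is standard for spherical models; see \cite{CS17}. The one substantial spin glass input is the free energy formula of \cite{BK1,BK2}, quoted as Theorem \ref{th:BK}. Sections \ref{se:law} and \ref{se:shift} do not depend on it. We do not treat the continuum manifold, and we do not know whether the growth condition in Theorem \ref{th:main}(b) is optimal.

Section \ref{se:law} describes the law of the field at its minimum, and Section \ref{se:shift} determines the Hessian up to a scalar. Section \ref{se:var} analyzes $\cP$ and proves Theorem \ref{th:phases}. Section \ref{se:energy} computes the ground state energy. Theorems \ref{th:particle} and \ref{th:main} are proved in Section \ref{se:proofs}. Throughout, $C$ denotes constants that do not depend on $N$ or $L$. We write $\Tr$ for the trace on $(\R^N)^\Omega$, and $\tr$ for the trace of an $n\times n$ or $N\times N$ matrix.

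\section{Existence, uniqueness and law of the global minimum}\label{se:law}
In this section $\Omega$ is any set with $n$ elements and $K$ is any symmetric matrix with $K\succeq\mu I$. The shifted field $\theta_\bu V=V(\bu+\cdot)-V(\bu)$ has the same law as $V$, and $\Var V(\bu)\le D'(0)\|\bu\|^2$. Put
\[
M=-\inf\cH\ge0,\qquad F_N(D,K)=\frac{\E M}{Nn}.
\]
The first lemma concerns arbitrary structure functions with finite derivative at $0$. Their fields have continuous versions.

\begin{lemma}\label{le:compare}
We have
\[
0\le F_N(D_1+D_2,K)-F_N(D_1,K)\le\frac{D_2'(0)}{2n}\tr K^{-1},
\]
with equality on the right when $D_2$ is linear. Moreover, $F_N(D,K)\le D'(0)/(2\mu)$ and $\Var M\le CNn$.
\end{lemma}

\begin{proof}
Let $D_2(r)=Ar$. Then $V=V_1+\langle h,\cdot\rangle$ with an independent $h\sim\mathcal N(0,AI)$. With $\ba=-K^{-1}h$,
\[
\cH(\ba+\bv)=V_1(\ba)-\tfrac12\langle h,K^{-1}h\rangle+\theta_\ba V_1(\bv)+\tfrac12\langle\bv,K\bv\rangle .
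\]
Given $h$, the variable $V_1(\ba)$ is centered and $\theta_\ba V_1$ has the law of $V_1$. This proves the equality. In general $0\le D_2(r)\le D_2'(0)r$, and the inequalities follow from the Sudakov--Fernique inequality for processes with equal means \cite[Theorem 2.2.3]{AT07}. Taking $D_1=0$ bounds $F_N$.

Let $M'$ be defined like $M$, with $K-\frac\mu2I$ in place of $K$. The minimizer $\bu_E$ of $\cH$ over a finite set $E\ni0$ satisfies $\frac\mu4\|\bu_E\|^2\le\cH(\bu_E)+M'\le M'$. The Gaussian Poincar\'e inequality gives $\Var\min_E\cH\le D'(0)\E\|\bu_E\|^2\le CNn$. Now let $E$ increase to a dense set.
\end{proof}

From now on we work under Assumption I. The matrix $W=\nabla^2V(0)$ is block diagonal with independent blocks $W_x$. Differentiating the covariance gives
\begin{equation}\label{eq:cov}
\E (W_x)_{ij}(W_x)_{i'j'}=\frac{J^2}N(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}+\delta_{ij}\delta_{i'j'}),\qquad \operatorname{Cov}\nabla V(0)=D'(0)I .
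\end{equation}
In particular, $\Var\tr W_x=J^2(N+2)$. Define
\[
\mathcal C=\Big\{V:\ V(\bv)-\langle\nabla V(0),\bv\rangle+\tfrac12\langle\bv,K\bv\rangle\ge0\ \text{ for all }\bv\Big\},\qquad w=\det(I+K^{-1}W)\,\mathbf 1_{\mathcal C}(V).
\]
On $\mathcal C$ we have $K+W\succeq0$, so $w\ge0$.

\begin{proposition}\label{pr:palm}
Almost surely $\cH$ has a unique global minimizer $\bu^*$. Let $\Xi$ be a continuous random field such that the law of $(\theta_\bu V,\Xi(\bu+\cdot))$ does not depend on $\bu$. Then for every measurable $\Phi\ge0$,
\begin{equation}\label{eq:palm}
\E\,\Phi(\theta_{\bu^*}V,\Xi(\bu^*))=\E\big[w\,\Phi(V,\Xi(0))\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\cH_\ba(\bu)=V(\bu)+\frac12\langle\bu-\ba,K(\bu-\ba)\rangle$. By Lemma \ref{le:compare}, almost surely $V(\bu)+\eps\|\bu\|^2$ is bounded below for every $\eps>0$. Hence every $\cH_\ba$ attains its minimum. The finite convex function $\ba\mapsto\max_\bu[\langle K\ba,\bu\rangle-\cH(\bu)]$ has $K\bu$ as a subgradient at $\ba$ for each minimizer $\bu$ of $\cH_\ba$. So the minimizer $\bu^*_\ba$ is unique for Lebesgue almost every $\ba$. By stationarity, the probability of uniqueness does not depend on $\ba$, and by Fubini's theorem it equals one. Stationarity also shows that the law of $(\theta_{\bu_\ba^*}V,\Xi(\bu_\ba^*))$ does not depend on $\ba$.

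Consider the $C^1$ map $T(\bu)=\bu+K^{-1}\nabla V(\bu)$. Expanding the square shows that $\bu$ minimizes $\cH_\ba$ if and only if $T(\bu)=\ba$ and $\theta_\bu V\in\mathcal C$. For a probability density $\varphi$, the area formula therefore gives
\[
\int\varphi(\ba)\,\Phi(\theta_{\bu^*_\ba}V,\Xi(\bu_\ba^*))\dd\ba=\int\varphi(T(\bu))\,\Phi(\theta_\bu V,\Xi(\bu))\,w(\theta_\bu V)\dd\bu .
\]
The expectation of the left side is the left side of \eqref{eq:palm}. By stationarity, the expectation of the right side is
\[
\E\Big[w\,\Phi(V,\Xi(0))\int\varphi(\bu+K^{-1}\nabla V(0))\dd\bu\Big],
\]
and the inner integral equals one.
\end{proof}

\begin{lemma}\label{le:entropy}
We have $\Ent:=\E[w\log w]\le6J^2Nn/\mu^2$. Every centered Gaussian variable $U$ satisfies
\begin{equation}\label{eq:entropy}
|\E[wU]|\le(2\,\Ent\cdot\Var U)^{1/2}\le C(Nn\Var U)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
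On $\mathcal C$ the eigenvalues of $K^{-1}W$ are real and at least $-1$. Hence $w\le e^{U_0}$, where $U_0=\Tr(K^{-1}W)=\sum_x(K^{-1})_{xx}\tr W_x$. Since $\E w=1$ by \eqref{eq:palm}, Jensen's inequality gives
\[
\Ent\le\log\E w^2\le2\Var U_0\le2J^2(N+2)n/\mu^2 .
\]
For \eqref{eq:entropy}, optimize over $s\in\R$ in the entropy inequality $s\,\E[wU]\le\Ent+\log\E e^{sU}$.
\end{proof}

Let $Z=(\nabla V(0),\nabla^2V(0))$ and $Z^*=(\nabla V(\bu^*),\nabla^2V(\bu^*))$.

\begin{proposition}\label{pr:logconcave}
The law of $Z^*$ has a log-concave density with respect to the Gaussian law of $Z$. Consequently:
\begin{enumerate}
\item[(i)] $\E f(Z^*-\E Z^*)\le\E f(Z)$ for every convex $f$;
\item[(ii)] if a finite function $f$ is the supremum or the infimum of affine functions $f_\alpha$ with $\Var f_\alpha(Z)\le\sigma^2$, then $\Var f(Z^*)\le\sigma^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
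By \eqref{eq:palm}, the density is
\[
\det(I+K^{-1}W)\,\mathbf 1_{\{K+W\succeq0\}}\;\mathbb P(V\in\mathcal C\mid Z).
\]
The product of the first two factors is log-concave in $W$. For the third, let $(\bv_j)$ be a dense sequence. By Gaussian regression,
\[
V(\bv_j)-\langle\nabla V(0),\bv_j\rangle=l_j(Z)+U_j,
\]
where $l_j$ is linear and $(U_j)$ is a Gaussian sequence independent of $Z$. The function
\[
z\mapsto\mathbb P\big(l_j(z)+U_j+\tfrac12\langle\bv_j,K\bv_j\rangle\ge0\text{ for }j\le p\big)
\]
is a Gaussian integral of the indicator of a jointly convex set. It is log-concave by Pr\'ekopa's theorem \cite{Pr73}. As $p\to\infty$ it decreases to $\mathbb P(V\in\mathcal C\mid Z=z)$, which is thus log-concave too.

Statement (i) is Harg\'e's theorem \cite[Theorem 1.1]{Ha04}, which asserts this inequality for every probability measure with a log-concave density with respect to a centered Gaussian measure. For (ii), use linear coordinates on the support of $Z$ in which $Z$ is standard Gaussian. In these coordinates $f$ is $\sigma$-Lipschitz, and the Brascamp--Lieb inequality \cite{BL76} gives $\Var f(Z^*)\le\E\|\nabla f(Z^*)\|^2\le\sigma^2$.
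\end{proof}

\begin{corollary}\label{co:lip}
We have $\Var\|\bu^*\|\le D'(0)/\mu^2$. If also $K'\succeq\mu I$, and $\|\cdot\|_1$ is the trace norm on $n\times n$ matrices, then
\[
|F_N(D,K)-F_N(D,K')|\le\frac{D'(0)}{2\mu^2n}\|K-K'\|_1 .
\]
\end{corollary}

\begin{proof}
We have $\bu^*=-K^{-1}\nabla V(\bu^*)$, so Proposition \ref{pr:logconcave}(ii) gives the variance bound. Since $V(-\,\cdot)$ has the law of $V$, we have $\E\bu^*=0$. Proposition \ref{pr:logconcave}(i) then gives $\E[\bu^*\bu^{*\mathsf T}]\preceq D'(0)\mu^{-2}I$. Using $\bu^*$ as a trial point for $K'$,
\begin{equation}\label{eq:trial}
F_N(D,K')\ge F_N(D,K)-\frac{\E\langle\bu^*,(K'-K)\bu^*\rangle}{2Nn}.
\end{equation}
This proves one inequality, and the other follows by exchanging $K$ and $K'$.
\end{proof}

\section{The Hessian up to a shift}\label{se:shift}
We return to the torus. Let $W^*=\nabla^2V(\bu^*)$, so that $\nabla^2\cH(\bu^*)=K+W^*$. The model is invariant under a common rotation of all the $\bu(x)$ and under translations of $\Omega$. Therefore
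\[
\E W^*=s_NI\qquad\text{for a number }s_N .
\]
Let $G=\bigoplus_xG_x$, where the $G_x$ are independent GOE matrices with $\E(G_x)_{ij}^2=J^2(1+\delta_{ij})/N$. By \eqref{eq:cov}, $W$ is distributed as $G$ plus an independent Gaussian multiple of the identity in each block.

\begin{proposition}\label{pr:coupling}
There is a coupling of $W^*$ and $G$ such that $\E\|W^*-s_NI-G\|_\HS^2\le Cn$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection that removes the trace of each block. Then $\Pi W$ and $\Pi G$ have the same law, which is an isotropic Gaussian with variance $2J^2/N$ in each orthonormal coordinate. By \eqref{eq:palm}, the law of $\Pi W^*$ has relative entropy at most $\Ent$ with respect to it. Talagrand's transportation inequality \cite{Ta96} and Lemma \ref{le:entropy} give a coupling with
\[
\E\|\Pi W^*-\Pi G\|_\HS^2\le\frac{4J^2}N\,\Ent\le Cn .
\]
By Proposition \ref{pr:logconcave}(ii),
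\[
\E\|W^*-\Pi W^*-s_NI\|_\HS^2=\frac1N\sum_x\Var\tr W_x^*\le3J^2n .
\]
Finally, $G-\Pi G$ is independent of $\Pi G$ and $\E\|G-\Pi G\|^2_\HS=2J^2n/N$.
\end{proof}

The matrix $-t\Delta+G$ is Wegner's orbital model, whose limiting spectrum is classical \cite{KP93}. We recall the argument because we need it for growing $L$.

\begin{lemma}\label{le:wegner}
Let $\Im z>0$, let $\cR=(-t\Delta+G-z)^{-1}$, and let $S_0$ be the Stieltjes transform of $\varrho\boxplus\sigma_{0,2J}$. Then $\frac1{Nn}\Tr\cR\to S_0(z)$ in probability, and
\[
\frac1{Nn}\big\|\E\cR-(-t\Delta-z-J^2S_0(z))^{-1}\otimes I_N\big\|_\HS^2\to0 .
\]
\end{lemma}

\begin{proof}
Put $S_x=\frac1N\tr\cR_{xx}$. Its mean $\bar S$ does not depend on $x$, and $\Im\bar S\ge0$. The Poincar\'e inequality gives $\Var S_x\le C_z/N^2$. Gaussian integration by parts gives
\[
\E[G\cR]=-J^2\,\E\Big[\Big(\bigoplus_x\big(S_xI_N+N^{-1}\cR_{xx}\big)\Big)\cR\Big].
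\]
Hence $(-t\Delta-z-J^2\bar S)\E\cR=I+\mathcal E$ with $\|\mathcal E\|_\HS\le C_z\sqrt{Nn}/N$. The inverse of the first factor has norm at most $1/\Im z$. Taking traces, we see that every limit point of $\bar S$ solves Pastur's equation $s=\int(\lambda-z-J^2s)^{-1}\varrho(\mathrm d\lambda)$. Its only solution with $\Im s\ge0$ is $S_0(z)$. Both claims follow.
\end{proof}

The next proposition excludes outliers. For the Gaussian matrix we adapt Gordon's comparison argument (see \cite{DS01}), which leads to an edge bound of Lehner's type \cite{Le99}. Let $g_L(m)=\frac1n\tr(m-t\Delta)^{-1}$ and $\eps_N=(\log(2n)/N)^{1/2}$.

\begin{proposition}\label{pr:edge}
We have $\Var\lambda_{\min}(K+W^*)\le3J^2/N$, and for every $m>0$,
\[
\E\lambda_{\min}(K+W^*)\ge\mu+s_N-m-J^2g_L(m)-\frac Cm(\eps_N+\eps_N^2).
\]
\end{proposition}

\begin{proof}
For a unit vector $\bv=(v_x)_{x\in\Omega}$ we have $\Var\langle\bv,W\bv\rangle=\frac{3J^2}N\sum_x\|v_x\|^4\le3J^2/N$. So the variance bound follows from Proposition \ref{pr:logconcave}(ii). Since $\lambda_{\min}$ is concave, Proposition \ref{pr:logconcave}(i) gives
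\begin{equation}\label{eq:harge}
\E\lambda_{\min}(K+W^*)\ge\mu+s_N-\E\max_{\|\bv\|=1}\big[t\langle\bv,\Delta\bv\rangle-\langle\bv,W\bv\rangle\big].
\end{equation}

Let $h_x$ be independent standard Gaussian vectors in $\R^N$. We compare $-\langle v,W_xv\rangle$ with $2JN^{-1/2}\|v\|\langle h_x,v\rangle$. By \eqref{eq:cov}, the variance of the increment of the second process between $v$ and $v'$ exceeds that of the first by
\[
\frac{J^2}N\Big[\big(\|v\|^2-\|v'\|^2\big)^2+4\big(\|v\|\|v'\|-\langle v,v'\rangle\big)^2\Big]\ge0 .
\]
Define $P:(\R^N)^\Omega\to\R^\Omega$ by $(P\bv)_x=\langle h_x,v_x\rangle/\sqrt N$. By the Sudakov--Fernique and Cauchy--Schwarz inequalities, the expected maximum in \eqref{eq:harge} is at most
\[
\E\max_{\|\bv\|=1}\big[t\langle\bv,\Delta\bv\rangle+2J\|P\bv\|\big].
\]
Let $\kappa=\|P(m-t\Delta)^{-1}P^{\mathsf T}\|$. Then $\|P\bv\|^2\le\kappa\langle\bv,(m-t\Delta)\bv\rangle$, and so
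\[
2J\|P\bv\|\le J^2\kappa+\langle\bv,(m-t\Delta)\bv\rangle .
\]
The last maximum is therefore at most $m+J^2\kappa$.

The matrix defining $\kappa$ has entries $(m-t\Delta)^{-1}_{xy}\langle h_x,h_y\rangle/N$. The matrix $(m-t\Delta)^{-1}$ has nonnegative entries, diagonal $g_L(m)$ and row sums $1/m$. By the Schur test,
\[
\kappa\le g_L(m)+\frac1m\max_{x,y}\Big|\frac{\langle h_x,h_y\rangle}N-\delta_{xy}\Big| .
\]
Bernstein's inequality and a union bound show that this maximum has mean at most $C(\eps_N+\eps_N^2)$.
\end{proof}

\section{The variational problem}\label{se:var}
Here we use only $0<J<\infty$. Note that $b''$ decreases strictly to $0$, that $k'$ increases from $k'(0+)=-\infty$, and that $k'(g(m))=1/g'(m)$.

\begin{lemma}\label{le:var}
The functional $\cP$ has a unique minimizer $\chi_*$ in $\mathcal X$. It satisfies $\chi_*(0)>0$ and
\[
\chi_*(q)=g(\mu)-\int(s-q)_+\,\gamma(\mathrm ds)
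\]
for a measure $\gamma$ on $(0,\infty)$ with bounded support. Put
\[
\omega(q)=b''(q)+k'(\chi_*(q)),\qquad\Gamma(s)=\int_0^s(s-q)\,\omega(q)\dd q .
\]
Then $\Gamma\le0$ on $[0,\infty)$, and $\Gamma=\Gamma'=0$ on $\supp\gamma$. Moreover, $m_*\ge\max(\mu,\mu_c)$ and
\begin{equation}\label{eq:key}
-\int_0^\infty b'''(q)\chi_*(q)\dd q=\meff-\mu .
\end{equation}
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:P} is nonnegative, and $\cP$ is finite at the constant $g(\mu)$. Helly's theorem and Fatou's lemma give a minimizer, after we redefine the limit at $0$ by continuity. It is unique because $k$ is strictly convex. Finiteness of $\cP(\chi_*)$ forces $\chi_*(\infty)=g(\mu)$. This gives the representation, with $\gamma=-\chi_*''$.

Suppose that $\chi_*(0)=0$. For small $\delta>0$, the map $\eta\mapsto b''(q)\eta+k(\eta)$ is strictly decreasing on $(0,\chi_*(\delta)]$ for every $q$. Replacing $\chi_*$ on $[0,\delta]$ by a supporting line at $\delta$ then lowers $\cP$, unless $\chi_*$ is already affine there. In the affine case $\int_0^\delta k(\chi_*)=\infty$. Thus $\chi_*(0)>0$, and $\omega$ is bounded and continuous.

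For $s,s_0>0$ and small $\eps>0$, the functions
\[
\chi_*-\eps(s-\cdot)_+\qquad\text{and}\qquad\chi_*+\eps\int_{(0,s_0]}(s'-\cdot)_+\,\gamma(\mathrm ds')
\]
belong to $\mathcal X$. Differentiating $\cP$ at $\eps=0$ gives $\Gamma(s)\le0$ and $\int_{(0,s_0]}\Gamma\dd\gamma\ge0$. So $\Gamma$ vanishes on $\supp\gamma$, and so does $\Gamma'$, because these points are maxima. Since $\omega\le b''+1/g'(\mu)$, we have $\Gamma(s)\to-\infty$ as $s\to\infty$. Hence $\supp\gamma$ is bounded.

From $\Gamma\le0$ and $\Gamma(0)=\Gamma'(0)=0$ we get $\omega(0)\le0$. This says $J^2|g'(m_*)|\le1$, that is, $m_*\ge\mu_c$. Also $m_*\ge\mu$, since $\chi_*(0)\le g(\mu)$.

Finally, $\chi_*'(q)=\gamma((q,\infty))$ for almost every $q$, so Fubini's theorem gives $\int\omega\chi_*'\dd q=\int\Gamma'\dd\gamma=0$. Therefore $\int b''\chi_*'=-\int k'(\chi_*)\chi_*'=m_*-\mu$. Integrating by parts,
\[
-\int b'''\chi_*=J^2\chi_*(0)+\int b''\chi_*'=J^2g(m_*)+m_*-\mu .\qedhere
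\]
\end{proof}

The number $q_*$ is the largest point of $\supp\gamma$, or $0$ if $\gamma=0$. In both cases $\Gamma'(q_*)=0$.

\begin{proof}[Proof of Theorem \ref{th:phases}]
In cases (i) and (ii), the stated function lies in $\mathcal X$, and for each $q$ it minimizes $b''(q)\eta+k(\eta)$ over $\eta\le g(\mu)$. So it equals $\chi_*$. In case (ii) this gives $m_*=\mu_c$.

In case (iii), $\omega<0$ on $(q_\mu,\infty)$. On $[0,q_\mu]$, $\omega$ has the sign of the strictly concave function $\chi_*-\bar\chi$. Hence $\omega=\Gamma''$ has at most two zeros in $[0,\infty)$. We have $\gamma\ne0$, since otherwise $\omega(0)>0$. If $Q>0$ lies in $\supp\gamma$, then $\Gamma$ has double zeros at $0$ and $Q$. By Rolle's theorem, $\omega$ has two zeros $q_1<q_2$ in $(0,Q)$. A second positive point of $\supp\gamma$ would produce further zeros. So $\gamma=v\delta_Q$ and $\omega(0)<0$, whence $m_*>\mu_c$ and $\lambda_->0$. The conditions $\Gamma(Q)=\Gamma'(Q)=0$ are \eqref{eq:1rsb}.

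Conversely, let $(\tilde v,\tilde Q)$ solve \eqref{eq:1rsb}, with associated functions $\tilde\chi,\tilde\omega,\tilde\Gamma$. As above, $\tilde\omega$ has two zeros in $(0,\tilde Q)$, is positive between them, and is negative elsewhere. On the two outer intervals $\tilde\Gamma$ is concave with a double zero, and on the middle one it is convex. Thus $\tilde\Gamma\le0$. By convexity of $k$,
\[
2\cP(\chi_*)-2\cP(\tilde\chi)\ge\int\tilde\omega\,(\chi_*-\tilde\chi)\dd q=-\int\tilde\Gamma\dd\gamma+\tilde v\,\tilde\Gamma(\tilde Q)\ge0 ,
\]
so $\tilde\chi=\chi_*$.

In case (iv), $\bar\chi$ is $C^2$ near $0$ with $\bar\chi'(0)>0$. As $\mu\uparrow\mu_c$ we have $q_\mu\to0$, so (iii) applies. On $[0,Q]$, $\chi_*$ is the affine interpolant of $\bar\chi$ at $q_1<q_2\le q_\mu$. Hence $v\to\bar\chi'(0)$ and $\chi_*(0)=g(\mu_c)+O(q_\mu^2)$. It follows that
\[
Q=\frac{g(\mu)-\chi_*(0)}v\sim\frac{\mu_c-\mu}{J^2\bar\chi'(0)} .
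\]
Uniformly on $[0,Q]$,
\[
\chi_*-\bar\chi=-\big(\tfrac12\bar\chi''(0)+o(1)\big)(q-q_1)(q-q_2),\qquad\omega=\big(k''(g(\mu_c))+o(1)\big)(\chi_*-\bar\chi).
\]
By \eqref{eq:1rsb}, every limit point of the polynomial $(s-q_1/Q)(s-q_2/Q)$ is orthogonal to $1$ and $s$ on $[0,1]$. So it equals $s^2-s+\frac16$, and $\chi_*(0)-g(\mu_c)\sim-\bar\chi''(0)Q^2/12$. The function $\Theta(k(\eta))=k(\eta)+J^2\eta$ has a critical point at $g(\mu_c)$. Therefore $\lambda_-\sim\frac12k''(g(\mu_c))(\chi_*(0)-g(\mu_c))^2$, which is the claim.
\end{proof}

\section{Ground state energy}\label{se:energy}
The purpose of this section is the following limit.

\begin{proposition}\label{pr:energy}
For every structure function with $0<J<\infty$ and every $\mu>0$, we have $F_N(D,K)\to\cP(\chi_*)$.
\end{proposition}

We first state the free energy formula from which it is derived. Let $L$ be fixed, so that $k$ is defined on $(0,\infty)$. The function
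\[
\Lambda(\eta)=\eta k(\eta)-\int\log(k(\eta)+\lambda)\,\varrho(\mathrm d\lambda)
\]
satisfies $\Lambda'=k$. For $\beta,r>0$, let $\mathcal Y_{\beta,r}$ be the set of continuous concave nondecreasing functions $\chi$ on $[0,r]$ that equal $\beta q$ on some interval $[0,q_0]$ with $q_0>0$. Define
\[
2\cP_{\beta,r}(\chi)=\frac1\beta\Big[\log\frac{2\pi}\beta+\Lambda(\beta q_0)\Big]+\int_{q_0}^rk(\chi)\dd q-\mu r-\int_0^rb'\chi'\dd q .
\]
This does not depend on the choice of $q_0$.

\begin{theorem}[Ben Arous--Kivimae \cite{BK1}, {\cite[Theorems 1.1 and 1.5]{BK2}}]\label{th:BK}
Let $L\ge1$ be fixed, let $A=0$, and let $\nu\ne0$ have compact support in $(0,\infty)$. Put $\mathcal Z_\beta=\int e^{-\beta\cH(\bu)}\dd\bu$. Then
\[
\phi(\beta):=\lim_{N\to\infty}\frac{\E\log\mathcal Z_\beta}{\beta Nn}=\sup_{r>0}\ \inf_{\chi\in\mathcal Y_{\beta,r}}\cP_{\beta,r}(\chi).
\]
\end{theorem}

In \cite{BK2} the infimum is over probability measures $\zeta$ on $[0,r]$ whose support avoids $r$. We have substituted $\chi(q)=\beta\int_{r-q}^r\zeta([0,s])\dd s$ and $b'(q)=2B'(2q)$, set the external field to zero, and divided by $\beta$. The normalization $X_N(0)=0$ does not affect $\E\log\mathcal Z_\beta$.

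\begin{proof}[Proof of Proposition \ref{pr:energy}]
In Steps 1--3, $D$ is as in Theorem \ref{th:BK}. In Steps 1 and 2, $L$ is fixed.

\emph{Step 1: $\phi(\beta)\to\cP(\chi_*)$ as $\beta\to\infty$.} For $\chi\in\mathcal Y_{\beta,r}$, integration by parts gives
\[
-\int_0^rb'\chi'\dd q=\int_0^rb''\chi\dd q-b'(r)\chi(r)=\int_0^\infty b''(q)\,\chi(q\wedge r)\dd q .
\]
For the upper bound, fix any $r$ and take $\chi(q)=\min(\beta q,\chi_*(q))$, with $q_0$ as large as possible. Then $\beta q_0\le g(\mu)$ and $\chi=\chi_*$ on $(q_0,r]$. Since $\Lambda$ is increasing and $k(\chi_*)\ge\mu$,
\[
\cP_{\beta,r}(\chi)\le\cP(\chi_*)+\frac1{2\beta}\Big[\log\frac{2\pi}\beta+\Lambda(g(\mu))\Big].
\]

For the lower bound take $r=q_*+b'(q_*)g'(\mu)>q_*$. On $[q_*,r]$ we have $\omega=b''+1/g'(\mu)$, so
\begin{equation}\label{eq:Gr}
\Gamma'(r)=b'(r)-b'(q_*)+\frac{r-q_*}{g'(\mu)}=b'(r).
\end{equation}
Let $\beta>\max(2,1/r)$ and $\chi\in\mathcal Y_{\beta,r}$. Choose $q_0\le1/\beta$ and put $\psi=\chi-\chi_*$. Since $\chi(q)\le\beta q$ and $\Lambda'=k$,
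\[
\frac1\beta\Lambda(\beta q_0)+\int_{q_0}^{1/\beta}k(\chi)\dd q\ge\frac1\beta\Lambda(1).
\]
On $[1/\beta,r]$ we use $k(\chi)\ge k(\chi_*)+k'(\chi_*)\psi$. The right side is bounded above on all of $[0,r]$, uniformly in $\beta$ and $\chi$, because $\chi\ge0$ and $k'<0$. Extending its integral to $[0,r]$ therefore costs at most $O(1/\beta)$. We obtain, uniformly in $\chi$,
\[
2\cP_{\beta,r}(\chi)\ge2\cP(\chi_*)+\int_0^r\omega\psi\dd q-b'(r)\psi(r)-O\Big(\frac{\log\beta}\beta\Big).
\]
By concavity, $\chi(q)=\chi(r)-\int_{(0,r]}(s-q)_+\tilde\gamma(\mathrm ds)$ for a measure $\tilde\gamma\ge0$. Then \eqref{eq:Gr} and Lemma \ref{le:var} give
\[
\int_0^r\omega\psi\dd q-b'(r)\psi(r)=\big(\Gamma'(r)-b'(r)\big)\psi(r)-\int\Gamma\dd\tilde\gamma+\int\Gamma\dd\gamma\ge0 .
\]

\emph{Step 2: zero temperature.} For $\beta>1$ we have $\log\mathcal Z_\beta\le(\beta-1)M+\log\mathcal Z_1$. Hence
\[
\liminf_NF_N\ge\frac{\beta\phi(\beta)-\phi(1)}{\beta-1}.
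\]
For the other direction, apply the Gibbs variational principle to the law of $\bu^*+\beta^{-1/2}\xi$, where $\xi$ is an independent standard Gaussian vector. This gives
\[
\frac1\beta\log\mathcal Z_\beta\ge M-\frac{N\tr K}{2\beta}-\E_\xi\big[\theta_{\bu^*}V(\beta^{-1/2}\xi)\big]+\frac{Nn}{2\beta}\log\frac{2\pi e}\beta .
\]
By \eqref{eq:palm} and \eqref{eq:entropy}, $|\E\,\theta_{\bu^*}V(\bv)|\le C\sqrt{Nn}\,\|\bv\|$ for each fixed $\bv$. It follows that $\limsup_NF_N\le\phi(\beta)+O(\beta^{-1/2})$. Let $\beta\to\infty$ and use Step 1.

\emph{Step 3: $L_N\to\infty$.} Fix $\ell$, and use the index $\ell$ for objects defined on the torus of side $\ell$. Divide $\Omega$ into $\lfloor L/\ell\rfloor^d$ cubes of side $\ell$ and $O(n\ell/L)$ remaining sites. Let $K'$ be the direct sum of a copy of $K_\ell$ on each cube and of $\mu$ on each remaining site. Then $K-K'$ is a sum of $O(n/\ell+n\ell/L)$ terms of the form $\pm t(e_x-e_y)(e_x-e_y)^{\mathsf T}$. The ground state energy is additive over direct sums, so Corollary \ref{co:lip} and Lemma \ref{le:compare} give
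\[
|F_N(D,K)-F_N(D,K_\ell)|\le C(1/\ell+\ell/L_N).
\]
By Step 2, it remains to show that $\min\cP_\ell\to\cP(\chi_*)$ as $\ell\to\infty$. We have $g_\ell\to g$, and hence $k_\ell\to k$ locally uniformly on $(0,g(0+))$. The upper bound follows from the trial function $\chi_*+g_\ell(\mu)-g(\mu)$, for which $k_\ell(\cdot)-\mu$ vanishes beyond $q_*$. The lower bound follows from Helly's theorem and Fatou's lemma, applied to the minimizers of $\cP_\ell$.

\emph{Step 4: general $D$.} Write $D(r)=D_1(r)+D_2(r)+Ar$, where $D_1$ comes from the restriction of $\nu$ to $[\delta,1/\delta]$. Then $D_2'(0)=\int_0^\infty b_2''\to0$ as $\delta\to0$. Let $\cP_1$ be the functional of $D_1$. By Lemma \ref{le:compare} and the bound $0\le\chi\le1/\mu$, both
\[
F_N(D,K)-F_N(D_1,K)-\tfrac A2g_{L_N}(\mu)\qquad\text{and}\qquad\min\cP-\min\cP_1-\tfrac A2g(\mu)
\]
lie in $[0,D_2'(0)/(2\mu)]$. Let $N\to\infty$ and then $\delta\to0$.
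\end{proof}

\section{Proofs of main results}\label{se:proofs}
We first identify the shift. The Laplacian acts on the component of $X_N$ with parameter $a$ almost as multiplication by $-a$, and Lemma \ref{le:entropy} shows that this remains true at the minimizer.

\begin{proposition}\label{pr:sN}
We have $\mu+s_N\to\meff$.
\end{proposition}

\begin{proof}
Let $\mathsf W_1,\mathsf W_2$ be independent white noises on $\{(a,p)\}=(0,\infty)\times\R^N$ with intensity $\nu(\mathrm da)\,\mathcal N(0,aI/N)(\mathrm dp)$. Let $h$ be an independent standard Gaussian vector. Comparing covariances, we may realize the field as
\[
X_N(u)=\sqrt A\langle h,u\rangle+\sqrt N\int(\cos\langle p,u\rangle-1)\dd\mathsf W_1+\sqrt N\int\sin\langle p,u\rangle\dd\mathsf W_2 .
\]
Fix $\kappa>0$ and write $a_\kappa=a\wedge\kappa$. Define
\[
Y_N(u)=\sqrt N\int a_\kappa\cos\langle p,u\rangle\dd\mathsf W_1+\sqrt N\int a_\kappa\sin\langle p,u\rangle\dd\mathsf W_2 .
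\]
This field is stationary jointly with the increments of $X_N$. It has a continuous version, since $\int aa_\kappa^2\dd\nu\le\kappa J^2$. Do this independently at each site, and put
\[
Y(\bu)=\sum_xY^x_N(\bu(x)),\qquad\Xi(\bu)=\Tr\nabla^2V(\bu)+Y(\bu).
\]
Given $a$, the variable $\|p\|^2$ has mean $a$ and variance $2a^2/N$. Therefore
\[
\Var\Xi(0)=Nn\int\E(\|p\|^2-a_\kappa)^2\,\nu(\mathrm da)=n\Big[2J^2+N\int(a-a_\kappa)^2\,\nu(\mathrm da)\Big].
\]
Let $c_N=-\E Y(\bu^*)/(Nn)$, which is finite by \eqref{eq:palm} and Lemma \ref{le:entropy}. The same two results give
\begin{equation}\label{eq:sc}
|s_N-c_N|=\frac{|\E\,\Xi(\bu^*)|}{Nn}\le C\Big(\frac1N+\int(a-a_\kappa)^2\,\nu(\mathrm da)\Big)^{1/2}.
\end{equation}

For small $|\eps|$, the field $V+\eps(Y-Y(0))$ is our model with $\nu$ replaced by $(1+\eps a_\kappa)^2\nu$. Call its structure function $D_\eps$ and its functional $\cP^\eps$. Using $\bu^*$ as a trial point gives $F_N(D_\eps,K)\ge F_N(D,K)+\eps c_N$. By Proposition \ref{pr:energy},
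\[
\limsup_N\eps c_N\le\cP^\eps(\chi_*)-\cP(\chi_*)=\eps I_\kappa+O(\eps^2),\qquad I_\kappa=\int_0^\infty\!\!\int a_\kappa a^2e^{-aq}\,\nu(\mathrm da)\,\chi_*(q)\dd q .
\]
Since $\eps$ may have either sign, $c_N\to I_\kappa$. As $\kappa\to\infty$, $I_\kappa$ increases to $-\int b'''\chi_*$, which equals $\meff-\mu$ by \eqref{eq:key}. The integral in \eqref{eq:sc} tends to $0$ because $\int a^2\dd\nu<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence and uniqueness of $\bu^*$ were shown in Proposition \ref{pr:palm}.

(a) By Propositions \ref{pr:coupling} and \ref{pr:sN},
\[
\frac1{Nn}\E\big\|\nabla^2\cH(\bu^*)-(\meff-t\Delta+G)\big\|_\HS^2\to0 .
\]
The resolvent at $z$ is a $(\Im z)^{-2}$-Lipschitz function of a symmetric matrix in the Hilbert--Schmidt norm. So both conclusions of Lemma \ref{le:wegner}, at the point $z-\meff$, transfer to $(\nabla^2\cH(\bu^*)-z)^{-1}$. The first gives convergence of the spectral measure. By translation invariance, the mean normalized trace of the $(x,y)$ block equals $\frac1{Nn}\E\Tr[P_{xy}(\nabla^2\cH(\bu^*)-z)^{-1}]$, where $P_{xy}$ is the permutation matrix of a translation of $\Omega$. The second conclusion and the Cauchy--Schwarz inequality give the remaining claim.

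(b) By Biane's description of the support of a free convolution with a semicircle law \cite{Bi97}, the lower edge of $\varrho\boxplus\sigma_{0,2J}$ is $-\mu_c-J^2g(\mu_c)=-\Theta(\mu_c)$. So the limit in (a) has lower edge $\lambda_-$. By (a), $\lambda_{\min}(\nabla^2\cH(\bu^*))\le\lambda_-+\eps$ with probability tending to one, for every $\eps>0$. If $\log L_N=o(N)$, then $\eps_N\to0$, and Propositions \ref{pr:edge} and \ref{pr:sN} give
\[
\liminf_N\E\lambda_{\min}(\nabla^2\cH(\bu^*))\ge\meff-\inf_{m>0}\Theta(m)=\lambda_- .
\]
The variance tends to zero by Proposition \ref{pr:edge}, which completes the proof of (b).

(c) The energy converges by Proposition \ref{pr:energy} and the variance bound in Lemma \ref{le:compare}. Put $r_*=q_*+b'(q_*)g'(\mu)$. For small $|\eps|$, the function $\chi_*+g(\mu+\eps)-g(\mu)$ is admissible for the mass $\mu+\eps$. The value of the functional for that mass at this function is
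\[
\cP(\chi_*)+\frac\eps2\Big[g'(\mu)\Big(A+\int_{q_*}^\infty b''\dd q+\Gamma'(q_*)\Big)-q_*\Big]+o(\eps)=\cP(\chi_*)-\frac\eps2r_*+o(\eps).
\]
Apply \eqref{eq:trial} with $K'=K+\eps I$, for both signs of $\eps$, together with Proposition \ref{pr:energy}. This gives $\E\|\bu^*\|^2/(Nn)\to r_*$. Convergence in probability follows from the variance bound in Corollary \ref{co:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:particle}]
Take $L=1$. Then $\varrho=\delta_0$, $g(m)=1/m$, $k(\eta)=1/\eta$, $\mu_c=J$, $\Theta(\mu_c)=2J$ and $\meff=c$. In view of Theorems \ref{th:main} and \ref{th:phases}, only the one-step formulas remain to be checked. With $\chi(q)=1/\mu-v(Q-q)$ on $[0,Q]$, the equations \eqref{eq:1rsb} read
\begin{align*}
b'(Q)-b'(0)&=\int_0^Q\frac{\mathrm dq}{\chi^2}=\frac{\mu^2Q}{1-\mu vQ},\\
Qb'(Q)-b(Q)+b(0)&=\int_0^Q\frac{q\dd q}{\chi^2}=-\frac{\mu Q}v-\frac{\log(1-\mu vQ)}{v^2}.
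\end{align*}
These are \eqref{eq:FLDeq}. The first gives $1/\chi(0)=\mu+v(b'(Q)-b'(0))$, so $c=1/\chi(0)+J^2\chi(0)$ equals \eqref{eq:FLDc}.
\end{proof}

\begin{remark}
For the particle and $\mu=(1-\delta)J$, Theorem \ref{th:phases}(iv) becomes
\[
\lambda_-\sim\frac J{36}\Big(\frac32-\frac{b''(0)\,b^{(4)}(0)}{b'''(0)^2}\Big)^2\delta^4 .
\]
This agrees, including the constant, with the case $d=0$ of the replica formula in \cite[Section 2]{FLD20}.
\end{remark}

\end{document}
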